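# Kummer sequences for models of diagonalizable group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a discrete valuation ring with residue field $k$ of characteristic $p$. Mézard, Romagny and Tossici conjectured that every finite flat model of $\mu_{p^n}$ is a Kummer group scheme, that is, the kernel of a filtration-preserving integral model of the Kummer isogeny. We prove this for $n\le5$, and for $n=6$ when $k$ is perfect and $p$ is odd. Without the requirement that the isogeny preserve the filtrations, we treat all $n$ and all diagonalizable groups, cyclic or not: if $k$ is perfect, every model of such a group of order $p^n$ is the kernel of an isogeny between filtered group schemes of dimension $n$. This dimension is optimal, and a model of $(\mu_p)^9$ shows that the hypothesis on $k$ cannot be removed.

## 1. Introduction

**1.1. Context.** Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$ of characteristic $p$. Let $e$ be the valuation of $p$; we allow $e=\infty$. Write $\mathcal G^{(l)}$ for the smooth model of $\mathbb G_m$ with coordinate $(T-1)/\pi^l$. A *filtered group scheme* is a commutative iterated extension of such groups. These groups were studied by Sekiguchi and Suwa [SS]; see also [MRT2].

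Embed $\mu_{p^n}$ in $\mathbb G_m^n$ as the kernel of
$$\Theta^n(T_1,\dots,T_n)=(T_1^p,\ T_2^pT_1^{-1},\ \dots,\ T_n^pT_{n-1}^{-1}).$$
Following [MRT1, 7.1], a finite flat model of $\mu_{p^n}$ is a *Kummer group scheme* if it is the closure of this kernel in a filtered model of $\mathbb G_m^n$ whose successive quotients have the coordinates $(T_1,\dots,T_i)$ on the generic fibre.

In [MRT1], Mézard, Romagny and Tossici classify the models of $\mu_{p^n}$ by triangular matrices when $R$ is complete of mixed characteristic and $k$ is perfect (Theorem 4.2.2 there). They describe Kummer group schemes by similar matrices (Theorem 7.2.1), and conjecture that all models are Kummer. The conjecture is known for $n=1$ [WW] and $n=2$ [To]. For $n=3$, [MRT1] matches the two lists of parameters in a restricted range.

For an arbitrary diagonalizable group of order $p^n$, Bégueri's resolution [Be] embeds every model in a smooth model of a torus, but of dimension $p^n$. Particular families of kernels of isogenies in dimension $n$ were constructed by Greither and Childs [GC] for elementary abelian groups, and by Childs and Underwood [CU] for cyclic groups. As recalled in [MRT1, 1.2], these authors expected all models to be described by $n(n+1)/2$ parameters.

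**1.2. Results and approach.** Our first theorem requires no extension of the base ring and no restriction on $p$ or $e$.

**Theorem A.** *Assume that $k$ is perfect. Let $G$ be a finite flat $R$-group scheme of order $p^n$ with diagonalizable generic fibre. Then there is an exact sequence*
$$0\to G\to\mathcal E\to\mathcal F\to0$$
*where $\mathcal E$ and $\mathcal F$ are filtered group schemes of dimension $n$.*

Thus $G$-torsors over semilocal $R$-algebras have a Kummer theory with $n$ parameters (4.3.1). For every generic fibre, the dimension $n$ is optimal once $e$ is large (4.3.2). The hypothesis on the residue field is also needed.

**Theorem B.** *Let $p$ be odd. There is an imperfect field $k$ with the following property. Over every $R$ with residue field $k$ and $e\ge p^5$, some finite flat model of $(\mu_p)^9$ is not a closed subgroup of any smooth model of $\mathbb G_m^9$.*

Theorem A does not assert that the isogeny preserves the filtrations, so for $\mu_{p^n}$ it is weaker than the conjecture. For the conjecture as stated, we prove:

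**Theorem C.** *Every finite flat model of $\mu_{p^n}$ over $R$ is a Kummer group scheme if $n\le5$. The same holds for $n=6$ if $k$ is perfect and $p$ is odd.*

The exact sequence of Theorem A comes from a resolution of the Breuil–Kisin module of $G$ by free Frobenius-stable lattices of rank $n$. We choose generators adapted to the $u$-adic filtration, whereas [MRT1] uses the $p$-adic one. Their leading terms form a flag, which has to be lifted to characteristic zero without changing its position relative to its Frobenius image. This is the main difficulty for non-cyclic groups. We solve it by adapting the reduction method of Deligne and Lusztig [DL, proof of Theorem 1.6], with cyclic shifts as in Geck–Pfeiffer [GP]. The method inverts Frobenius, and Theorem B exhibits an obstruction when this is impossible.

Theorem C is proved directly, by extending characters one coordinate at a time.

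**1.3. Summary of contents.** In §2 we attach lattices to models, using the theorems of Zink and Lau. In §3 we turn resolutions of lattices into isogenies. We construct the resolutions and prove Theorem A in §4. Theorem B is proved in §5. Theorem C is proved in §6, which uses only the notation of §2 and Subsection 3.1.

## 2. Breuil–Kisin modules and $\mu$-lattices

In this section we recall the classification of connected finite flat group schemes and identify the Cartier duals of our models.

Affine flat models of an affine $K$-scheme, and morphisms between them, are the same over $R$ and over its completion [BLR, 6.2, Prop. D.4]. So we assume from now on that $R$ is complete.

Let $C$ be a Cohen ring of $k$ with a Frobenius lift $\phi$. Put $\mathfrak S=C[[u]]$ and $\phi(u)=u^p$. Then $\phi$ is flat, and $\phi^*$ multiplies lengths of $\mathfrak S$-modules by $p$. Choose a surjection $\mathfrak S\to R$, $u\mapsto\pi$, inducing the identity of $k$. Its kernel has a generator $E$ with constant term $p$.

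The surjection lifts canonically to $\varkappa:\mathfrak S\to W(R)$, with $\varkappa\phi=F\varkappa$ and $\varkappa(u)=[\pi]$. We have $\varkappa(E)=V\epsilon$, where $\epsilon$ is a unit with image $1$ in $W(k)$. We often omit $\varkappa$. A *test algebra* is an $R$-algebra $S$ in which $\pi$ is nilpotent. We write $\hat W\subset W$ for the ideal of vectors with nilpotent components, almost all zero.

### 2.1. The theorems of Zink and Lau

**2.1.1. Two functors.** A *$\phi$-module* is an $\mathfrak S$-module with a semilinear endomorphism $\phi$. For a finite free $\phi$-module $\mathfrak N$, let $Z(\mathfrak N)(S)$ and $\mathcal H(\mathfrak N)(S)$ be the kernel and cokernel of
$$\partial:W(S)\otimes_{\phi,\mathfrak S}\mathfrak N\to W(S)\otimes_{\mathfrak S}\mathfrak N,\qquad x\otimes\nu\mapsto Vx\otimes\nu-x\otimes\phi(\nu).$$
If $\phi(e_i)=\sum b_{ij}e_j$ in a basis, then $\partial x=Vx-xB$ on row vectors, where $B=(b_{ij})$. A short exact sequence of finite free $\phi$-modules gives a six-term exact sequence.

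**2.1.2. Windows.** A *window* is a finite free $\phi$-module $\mathfrak P$ such that $\phi$ is nilpotent modulo $(p,u)$ and its matrix satisfies $BB'=B'B=E$ for some $B'$ over $\mathfrak S$. It defines a nilpotent display over each $S$. The underlying module $P=\operatorname{Hom}(\phi^*\mathfrak P,W(S))$ consists of column vectors, and
$$Q=BP+VP,\qquad F_1(Bx)=Fx,\qquad F_1(Vx)=\epsilon^{-1}\phi(B')x.$$
Let $\Gamma(\mathfrak P)$ be the associated formal $p$-divisible group over $R$.

A *nilpotent Breuil–Kisin module* is a finite $\phi$-module $\mathfrak M$, killed by a power of $p$ and without $u$-torsion, on which $\phi$ is nilpotent modulo $(p,u)$. It is equipped with a linear map $\mathfrak M\to\phi^*\mathfrak M$ whose two composites with $\phi^*\mathfrak M\to\mathfrak M$ are $E$.

**2.1.3. Theorem** (Zink, Lau).

(1) *Over a test algebra $S$, nilpotent displays are equivalent to formal $p$-divisible groups, compatibly with base change. The display $(W(S),VW(S),V^{-1})$ corresponds to $\mu_{p^\infty}$. If $(P,Q,F_1)$ corresponds to $\Gamma$ and $I\subset S$ is a nilpotent ideal, then $\Gamma(I)$ is the cokernel of*
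$$F_1-1:\hat W(I)P\cap Q\to\hat W(I)P.$$
*If $I^2=0$, then $a\otimes y\mapsto[a]y$ is an isomorphism $I\otimes P/Q\to\Gamma(I)$.*

(2) *There is an anti-equivalence $\mathfrak M\mapsto H$ from nilpotent Breuil–Kisin modules to connected commutative finite flat $R$-group schemes. Each $\mathfrak M$ is a quotient $\mathfrak P/\mathfrak P'$ of windows, and then $H$ is the kernel of the isogeny $\Gamma(\mathfrak P)\to\Gamma(\mathfrak P')$. Its order is $p^n$, where $n$ is the length of $\mathfrak M[1/u]$.*

For (1), see [Zi2, §3] and [La1]. For (2), see [La2, §10], especially Theorem 10.7 and Lemma 10.9, where $k$ and $p$ are arbitrary. Our modules are the duals of Lau's. His operator $F_1$ is $\epsilon$ times ours, and multiplication by $\prod_{i\ge0}F^i\epsilon$ identifies the two displays.

### 2.2. Characters and points

**2.2.1. Lemma.** *For a window $\mathfrak P$, we have naturally $\operatorname{Hom}(\Gamma(\mathfrak P)_S,\mu_{p^\infty})=Z(\mathfrak P)(S)$.*

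**Proof:** A morphism of the displays is a row $y$ with $yq=V(yF_1q)$ for all $q\in Q$. For $q=Bx$ this says $yB=Vy$. For $q=Vx$ it says $\epsilon Fy=y\phi(B')$. The second equation follows from the first on multiplying by $B'$. ∎

**2.2.2. Lemma.** *In 2.1.3(2), we have $H(R)=\operatorname{Hom}_\phi(\mathfrak M,u\mathfrak S\otimes\mathbb Q_p/\mathbb Z_p)$.*

**Proof:** Put $Y=u\mathfrak S/u^j\mathfrak S$ and consider
$$\delta:\operatorname{Hom}(\mathfrak P,Y)\to\operatorname{Hom}(\phi^*\mathfrak P,Y),\qquad x\mapsto\phi(x)-Bx.$$
Since $\varkappa(\delta x)=(F_1-1)(B\varkappa(x))$, we get a natural map $\operatorname{coker}\delta\to\Gamma(\mathfrak P)(R/\pi^j)$. On each $u$-adic graded piece, $\delta$ is $-B(0)$, which is injective with cokernel $k\otimes P/Q$. By the last assertion of 2.1.3(1), $\delta$ is therefore injective and our map is bijective.

The cokernel of $\operatorname{Hom}(\mathfrak P,Y)\to\operatorname{Hom}(\mathfrak P',Y)$ is $\operatorname{Hom}(\mathfrak M,Y\otimes\mathbb Q_p/\mathbb Z_p)$. So the snake lemma gives $H(R/\pi^j)=\operatorname{Hom}_\phi(\mathfrak M,Y\otimes\mathbb Q_p/\mathbb Z_p)$. Pass to the limit over $j$. ∎

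**2.2.3. Definition.** Let $L$ be an abelian group of order $p^n$. A *$\mu$-lattice* is a submodule $\mathfrak M\subset u\mathfrak S\otimes L$ of finite colength such that $E\mathfrak M\subset\mathfrak M_1\subset\mathfrak M$, where $\mathfrak M_1\simeq\phi^*\mathfrak M$ is the span of $\phi(\mathfrak M)$.

For cyclic $L$, these are the $\mu$-lattices of [MRT1] which are divisible by $u$.

**2.2.4. Proposition.** *Let $G$ be the Cartier dual of $H$ in 2.1.3(2). Then $G_K$ is diagonalizable if and only if $\mathfrak M$ is isomorphic to a $\mu$-lattice. In that case its character group is dual to $L$. Every $\mu$-lattice occurs.*

**Proof:** The group $G_K$ is diagonalizable exactly when $H(R)$ has order $p^n$. A $\mu$-lattice is a nilpotent Breuil–Kisin module, and for it 2.2.2 embeds the dual of $L$ in $H(R)$.

Conversely, assume that $H(R)$ has order $p^n$ and let $L$ be its dual. Evaluation gives $\mathfrak M\to u\mathfrak S\otimes L$. The image of $\mathfrak M$ spans a $\phi$-stable subspace of $k((u))\otimes L$. Its reduced echelon basis is fixed by $\phi$, so the subspace is defined over $\mathbb F_p$. No nonzero element of $H(R)$ kills it, so it is the whole space. Thus our map is surjective after inverting $u$. It is injective because the lengths then agree and $\mathfrak M$ has no $u$-torsion. ∎

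## 3. Filtered group schemes and Kummer sequences

We first construct filtered group schemes from matrices. This is a form of the construction of [SS] in which only ordinary matrix products occur. We then construct isogenies between them.

### 3.1. The group scheme of a triangular matrix

Let $E_p$ be the Artin–Hasse series. The formula $\operatorname{AH}(y)=\prod_iE_p(y_i)$ defines a homomorphism $\hat W\to\mathbb G_m$ with $\operatorname{AH}(Vy)=\operatorname{AH}(y)$. Hence
$$\operatorname{AH}(V(x)\,y)=\operatorname{AH}(x\,Fy)\qquad(x\in W,\ y\in\hat W).\tag{1}$$

**3.1.1. Adding a coordinate.** Let $\mathcal E$ be filtered and let $D$ be a character of $\mathcal E\otimes R/\pi^l$, lifted to a function $\tilde D$ on $\mathcal E$. Put
$$\mathcal E\{D\}=\operatorname{Spec}\mathcal O(\mathcal E)[Y,(\tilde D+\pi^lY)^{-1}].$$
Its points in a flat $R$-algebra are the pairs $(x,T)$ of $\mathcal E\times\mathbb G_m$ with $T\equiv D(x)\bmod\pi^l$. So it is a group scheme, and an extension of $\mathcal E$ by $\mathcal G^{(l)}$.

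Call an upper triangular matrix $A$ over $W(R)$ *admissible* if:

- its diagonal entries are $[\pi^{d_i}]$, with $d_i\ge1$;
- its entries map into $\hat W(R/\pi^j)$ for all $j$;
- $F(A)=BA$ for an upper triangular matrix $B$ over $W(R)$.

Then $b_{ii}=[\pi^{(p-1)d_i}]$. Put $\partial x=Vx-xB$ as before.

**3.1.2. Proposition.** *Let $A$ be admissible of size $n$.*

(1) *On a test algebra $S$, the map $\partial$ is injective, and $(X_i)\mapsto([X_i])$ is a bijection $S^n\to\operatorname{coker}\partial$.*

(2) *There is a filtered model $\mathcal E(A)\to\mathbb G_m^n$, with graded pieces $\mathcal G^{(d_i)}$, which on test algebras is the map $\operatorname{coker}\partial\to\mathbb G_m^n$, $x\mapsto\operatorname{AH}(xA)$.*

**Proof:** (1) Define the shift $\rho$ by $y=[y_0]+V\rho(y)$. The equation $y=[X]+\partial x$ amounts to $x=\rho(y+xB)$ and $X=(y+xB)_0$. Solving for $x_1,\dots,x_n$ in turn, we look for a fixed point of a map $x\mapsto\rho(z+[\pi^c]x)$ with $c\ge1$. This map turns congruences modulo $W(I)$ into congruences modulo $W(\pi I)$, for any ideal $I$. So it has a unique fixed point.

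(2) The map to $\mathbb G_m^n$ is well defined by formula (1). Its last coordinate is
$$T_n=D\cdot E_p(\pi^{d_n}X_n),\qquad D=\prod_{i<n}\operatorname{AH}([X_i]a_{in}).$$
By induction, the upper left block of $A$ defines a group $\mathcal E$, and $D$ is a character of $\mathcal E$ modulo $\pi^{d_n}$. Put $\mathcal E(A)=\mathcal E\{D\}$. Modulo $\pi$, the function $Y=(T_n-\tilde D)/\pi^{d_n}$ is $X_n$ plus a polynomial in the other $X_i$. So it identifies $\operatorname{coker}\partial$ with the $\pi$-adic completion of $\mathcal E(A)$. The group laws agree because $T_n$ is a character of both and the coordinate rings are flat. ∎

### 3.2. The sequence attached to a resolution

Let $\Lambda$ be a free abelian group of rank $n$. A $\phi$-stable submodule $\mathfrak N\subset u\mathfrak S\otimes\Lambda$ is *triangular* if, in some basis of $\Lambda$, it is spanned by the rows of an upper triangular matrix $A$ with diagonal entries $u^{d_i}$. We then write $\mathcal E(\mathfrak N)=\mathcal E(\varkappa A)$. This is a model of the torus $\Lambda\otimes\mathbb G_m$ with completion $\mathcal H(\mathfrak N)$, and $Z(\mathfrak N)=0$. The span $\mathfrak N_1$ of $\phi(\mathfrak N)$ is again triangular.

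**3.2.1. Definition.** A *resolution* of a $\mu$-lattice $\mathfrak M$ consists of an exact sequence $0\to\Lambda'\to\Lambda\to L\to0$, with $\Lambda$ free of rank $n$, and of triangular submodules $\mathfrak N'\subset\mathfrak S\otimes\Lambda'$ and $\mathfrak N\subset\mathfrak S\otimes\Lambda$ such that:

1. the induced sequence $0\to\mathfrak N'\to\mathfrak N\to\mathfrak M\to0$ is exact;
2. the colength of $\mathfrak M$ in $\mathfrak S\otimes L$ is the sum of the exponents $d_i$ of $\mathfrak N$.

**3.2.2. Theorem.** *Let $G$ be the model attached to $\mathfrak M$. Given a resolution, the isogeny $\Theta:\Lambda'\otimes\mathbb G_m\to\Lambda\otimes\mathbb G_m$ over $K$ extends to an exact sequence*
$$0\to G\to\mathcal E(\mathfrak N')\xrightarrow{\ \Psi\ }\mathcal E(\mathfrak N_1)\to0.$$

**Proof:** We proceed in three steps.

(a) *The embedding.* Write $\mathfrak M=\mathfrak P/\mathfrak P'$ as in 2.1.3 and put $\mathfrak Q=\mathfrak P\times_{\mathfrak M}\mathfrak N$. We have exact sequences of free $\phi$-modules
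$$0\to\mathfrak P'\to\mathfrak Q\to\mathfrak N\to0,\qquad0\to\mathfrak N'\to\mathfrak Q\to\mathfrak P\to0.$$
The first gives $Z(\mathfrak Q)=Z(\mathfrak P')$. The second then gives an exact sequence
$$0\to Z(\mathfrak P')\to Z(\mathfrak P)\to\mathcal H(\mathfrak N')\to\mathcal H(\mathfrak Q).$$

By 2.2.1, $Z(\mathfrak P)$ is the limit of the Cartier duals of the groups $\Gamma(\mathfrak P)[p^r]$. Restriction of characters to $H$ is thus faithfully flat, and identifies the fpqc quotient $Z(\mathfrak P)/Z(\mathfrak P')$ with $G$. We obtain compatible monomorphisms $G\to\mathcal E(\mathfrak N')$ modulo all powers of $\pi$. Since $G$ is finite, they define a closed immersion over $R$.

Its image is killed in $\mathcal H(\mathfrak Q)$, hence in $\mathcal H(\mathfrak N)$, hence in $\Lambda\otimes\mathbb G_m$. Comparing orders, we see that $G$ is the closure of $\ker\Theta$.

(b) *The map $\Psi$.* Put $\mathfrak Y=\mathfrak N_1+E\mathfrak N$. It is contained in the preimage of $\mathfrak M_1$ in $\mathfrak N$. Both have colength $(p-1)\sum d_i$ in $\mathfrak N$: for $\mathfrak Y$ this is the valuation of $\det B$ in $R$, and for the preimage it follows from 3.2.1(2). Thus we have an exact sequence
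$$0\to\mathfrak N'\to\mathfrak Y\to\mathfrak M_1\to0.\tag{2}$$

Define $\tau:W(S)\otimes\mathfrak Y\to\mathcal H(\mathfrak N_1)(S)$ by
$$\tau\big(x\otimes(f+E\nu)\big)=x\otimes f+\epsilon Fx\otimes\phi(\nu)\qquad(f\in\mathfrak N_1,\ \nu\in\mathfrak N).$$
We check that this is well defined. Since $\det B\neq0$ in $R$, we have $\mathfrak N_1\cap E\mathfrak N=E\mathfrak N_1$. The two values assigned to $x\otimes Ef$ differ by $\partial(\epsilon Fx\otimes f)$, as required.

Since $\varkappa\phi(E)=p\epsilon$, the map $\tau$ sends $Vx\otimes y-x\otimes\phi(y)$, for $y=f+E\nu$, to the class of $\partial(x\otimes f)$, which is zero. So it induces a homomorphism $\mathcal H(\mathfrak N')\to\mathcal H(\mathfrak N_1)$. This homomorphism lies over $\Theta$, by formula (1) and $\varkappa(E)=V\epsilon$. A function on the generic fibre of a flat affine scheme is integral as soon as it is integral on the $\pi$-adic completion. Hence $\Theta$ extends to a homomorphism $\Psi$.

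(c) *Surjectivity.* Take $S=\bar k$, so that $\epsilon=1$. The map $\tau$ is surjective and kills the image of
$$W(\bar k)\otimes\mathfrak N\to W(\bar k)\otimes\mathfrak Y,\qquad x\otimes\nu\mapsto Fx\otimes\phi(\nu)-x\otimes E\nu.$$
The induced map $W(\bar k)\otimes\mathfrak M\to W(\bar k)\otimes\mathfrak M_1$ is the difference of a Frobenius-semilinear bijection and a linear map, between modules of finite length. It is surjective by Lang's theorem. By (2), $\tau$ is therefore surjective already on $W(\bar k)\otimes\mathfrak N'$.

So $\Psi$ is surjective on both fibres, hence faithfully flat. Its kernel is flat, so it is the closure of $\ker\Theta$, which is $G$. ∎

## 4. Resolutions of $\mu$-lattices

In this section $k$ is perfect, so that $\phi$ is bijective on $C=W(k)$. We fix $L$ of order $p^n$ and put $M=C\otimes L$. We first lift flags of $M$, and then lattices.

### 4.1. Lifting flags

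A *flag* of $M$ is a composition series $0=J_0\subset\dots\subset J_n=M$. A flag of a free $C$-module is a complete chain of direct summands.

A *gallery* of type $(i_1,\dots,i_r)$ is a sequence of flags $J^0,\dots,J^r$ such that $J^{a-1}$ and $J^a$ agree except possibly in the term of index $i_a$. A step is *proper* if the two flags differ. The gallery is *closed* if $J^r=\phi J^0$.

A *lift* of a closed gallery of $M$ consists of a surjection $\Lambda\to L$, with $\Lambda$ free of rank $n$, and a closed gallery of $C\otimes\Lambda$ of the same type which maps onto the given one term by term.

**4.1.1. Lemma.** *Every closed gallery of $M$ has a lift.*

**Proof:** Take a counterexample of minimal length. All its steps are proper.

Two consecutive letters of its type cannot both equal $i$. Otherwise we merge the two steps and lift the shorter gallery. The relevant quotient $J_{i+1}/J_{i-1}$ has two distinct submodules of length one, so it is $k^2$. It is therefore the reduction modulo $p$ of its lift, and the omitted line can be lifted too.

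The following moves turn a minimal counterexample into another one.

- *Rotation.* Replace the gallery by $J^1,\dots,J^r,\phi J^1$. This is reversible, also for lifts, because $\phi$ is bijective.
- *Commutation.* Exchange consecutive steps $i,j$ with $|i-j|\ge2$.
- *Braid move.* Replace steps $i,j,i$ with $|i-j|=1$ by steps $j,i,j$.

Let us justify the last move. The three steps take place in a subquotient of length three. Since they are proper, this subquotient is a sum of two copies of $k^2$ or embeds in a product of two such copies. So it is $k^3$, and the end flags are opposite in it. In a lift, the corresponding free module of rank three reduces to this $k^3$, so the end flags are again opposite. Opposite flags are joined by a unique gallery of each of the two types, obtained by sums and intersections, and this commutes with reduction modulo $p$.

We use these moves to make the type strictly increasing. First, without rotations, a subword in letters $\le m$ can be changed so that $m$ occurs at most once. Indeed, by induction, $m-1$ occurs at most once between two successive occurrences of $m$. Commutations then produce $m,m$, which is excluded, or $m,m-1,m$, where a braid move removes one $m$.

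Next, suppose the type is $xc$, where $c$ is increasing with letters $>m$ and $x$ has letters $\le m$. We may assume that $x$ contains no $m$, or that $x=x'mx''$ with no other $m$. In the second case, commute $x''$ past $c$ and rotate to get $x''x'mc$. Descending induction on $m$ gives an increasing type.

Put $J=J^0$. If $a$ does not occur in the type, then $\phi J_a=J_a$, so $J_a=C\otimes L_a$ for a subgroup $L_a$. (This can be checked over $\bar k$, where it follows from Lang's theorem.) Let $a<b$ be successive such indices, counting $0$ and $n$. For $a<i<b$, the step $i$ gives $J_{i+1}=J_i+\phi J_i$. Hence $J_i/J_a$ is spanned by $v,\phi v,\dots,\phi^{i-a-1}v$ for $a<i\le b$, where $v$ generates $J_{a+1}/J_a$. In particular, $L_b/L_a$ is killed by $p$.

Choose $\Lambda$ with a basis lifting bases of the spaces $L_b/L_a$, and filter it accordingly. Lift each $v$ to $\tilde v\in C\otimes\Lambda_b$, and put
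$$\tilde J_i=C\otimes\Lambda_a+\langle\tilde v,\dots,\phi^{i-a-1}\tilde v\rangle.$$
This is a flag with $\phi\tilde J_i\subset\tilde J_{i+1}$. Replacing its terms by their Frobenius images in increasing order gives a lift of the gallery, a contradiction. ∎

**4.1.2. Proposition.** *For each flag $J$ of $M$, there are a surjection $\Lambda\to L$ with $\Lambda$ free of rank $n$, and a flag $\tilde J$ of $C\otimes\Lambda$ mapping onto $J$, such that*
$$\phi J_a\subset J_b\ \Longrightarrow\ \phi\tilde J_a\subset\tilde J_b.$$

**Proof:** The usual proof of the Jordan–Hölder theorem joins $J$ to $\phi J$ by a gallery. Take a shortest one. Its steps are proper. Its type is a reduced word for a permutation $w$: otherwise commutations and braid moves would produce a repeated letter [Ti], and we could shorten it.

Lift this gallery by 4.1.1. Consecutive lifted flags are distinct modulo $p$, by the argument with $k^2$ above. We claim that there is a basis $e_1,\dots,e_n$ with
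$$\tilde J_b=\langle e_1,\dots,e_b\rangle,\qquad\phi\tilde J_a=\langle e_{w(1)},\dots,e_{w(a)}\rangle.$$
Argue along the gallery. Before a step $i$, the current permutation $w'$ satisfies $w'(i)<w'(i+1)$, since the word is reduced. The new term of index $i$ is obtained by adjoining a vector $e_{w'(i+1)}+ce_{w'(i)}$ to the term of index $i-1$. Replacing $e_{w'(i+1)}$ by this vector does not change $\tilde J$. This proves the claim.

The image of $e_i$ does not lie in $J_{i-1}$. So $\phi J_a\subset J_b$ forces $w(1),\dots,w(a)\le b$. ∎

### 4.2. Lifting lattices

**4.2.1. Theorem.** *If $k$ is perfect, every $\mu$-lattice has a resolution.*

**Proof:** (a) *Generators.* Put $\mathfrak M^d=\mathfrak M\cap u^d(\mathfrak S\otimes L)$, and let $M_d\subset M$ be the module of coefficients of $u^d$ of its elements. The $M_d$ increase from $M_0=0$ to $M$, and $\phi M_d\subset M_{pd}$. Refine them to a flag $J$, and let $d_i$ be the least $d$ with $J_i\subset M_d$. Then $1\le d_1\le\dots\le d_n$, and $\mathfrak M$ has colength $\sum d_i$.

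Apply 4.1.2 with $\Lambda=\mathbb Z^n$, and let $v\in L^n$ be the column of images of the standard basis. Let $g_0\in\mathrm{GL}_n(C)$ have rows adapted to $\tilde J$. Put
$$c=g_0v,\qquad h_0=\phi(g_0)g_0^{-1}.$$
Then $c_i$ generates $J_i/J_{i-1}$, and $(h_0)_{ij}=0$ whenever $d_j>pd_i$.

Choose $m_i=u^{d_i}f_i\in\mathfrak M$ with $f_i(0)=c_i$. Successive approximation gives
$$\mathfrak M^d=\sum_iu^{\max(d-d_i,0)}\mathfrak S\,m_i.\tag{3}$$
Write $u^{\mathbf d}$ for the diagonal matrix with entries $u^{d_i}$.

(b) *The module $\mathfrak N$.* We have
$$\phi(m_i)-\sum_j(h_0)_{ij}u^{pd_i-d_j}m_j\in\mathfrak M^{pd_i+1}.$$
By (3), $\phi(m)=Bm$ for a matrix $B$ over $\mathfrak S$ such that $h=u^{-p\mathbf d}Bu^{\mathbf d}$ is integral and $h(0)=h_0$. Thus $\phi(f)=hf$.

We now use Dwork's trick. The operator $x\mapsto h^{-1}\phi(x)$ is a $u$-adic contraction on matrices with constant term $g_0$. Let $g$ be its fixed point. Both $f$ and $gv$ are fixed by the same operator and have constant term $c$, so $f=gv$. The span $\mathfrak N$ of the rows of $u^{\mathbf d}g$ therefore maps onto $\mathfrak M$. It is $\phi$-stable, since $\phi(u^{\mathbf d}g)=Bu^{\mathbf d}g$.

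(c) *The kernel.* Write $pc_i=\sum_{j<i}r_{ij}c_j$. As in (b), formula (3) gives a matrix $P$ over $\mathfrak S$ with $Pm=0$, such that $u^{-\mathbf d}Pu^{\mathbf d}$ is integral with constant term $p-(r_{ij})$.

Let the rows of $\theta$ be a basis of $\Lambda'=\ker(\Lambda\to L)$. The matrix $u^{-\mathbf d}Pu^{\mathbf d}g$ kills $v$, so it equals $g'\theta$ with $g'$ integral. Taking determinants at $u=0$ shows that $g'$ is invertible.

Let $\mathfrak N'\subset\mathfrak S\otimes\Lambda'$ be spanned by the rows of $u^{\mathbf d}g'$. Then $\mathfrak N/\mathfrak N'=\operatorname{coker}P$, and $\det P$ is $p^n$ times a unit. So this quotient has no $u$-torsion and has length $n$ after inverting $u$. Its surjection onto $\mathfrak M$ is thus an isomorphism. In particular, $\mathfrak N'$ is $\phi$-stable.

(d) *Triangular form.* After permuting the basis of $\Lambda$, we can write $g=g_-g_+$ with $g_-$ invertible lower triangular and $g_+$ upper unitriangular. Since the $d_i$ increase, $u^{\mathbf d}g_-u^{-\mathbf d}\in\mathrm{GL}_n(\mathfrak S)$. So $\mathfrak N$ is spanned by the rows of $u^{\mathbf d}g_+$. The same argument applies to $\mathfrak N'$. ∎

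### 4.3. Proof of Theorem A

If the Cartier dual of $G$ is connected, combine 2.2.4, 4.2.1 and 3.2.2. In this case $G$ is determined by the integer matrix of $\Theta$ and the $n(n+1)/2$ entries of a triangular matrix for $\mathfrak N'$.

In general, the dual of the connected-étale sequence gives $0\to G'\to G\to\bar G\to0$. Here $G'$ is diagonalizable, say of order $p^s$, and $\bar G$ has connected dual. Write $\bar G=\ker(\bar{\mathcal E}\to\bar{\mathcal F})$ in dimension $n-s$.

Characters of $G_K$ extend to $G$. Choose $s$ of them whose restrictions generate the character group of $G'$. They define a closed immersion $G\to\bar{\mathcal E}\times\mathbb G_m^s$. The quotient is an extension of $\bar{\mathcal F}$ by the split torus $\mathbb G_m^s/G'$, so it is filtered. ∎

**4.3.1. Corollary.** *In Theorem A, we have $H^1_{\mathrm{fppf}}(S,G)=\mathcal F(S)/\Psi(\mathcal E(S))$ for every semilocal $R$-algebra $S$, where $\Psi$ is the isogeny.*

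**Proof:** The unit group of the finite free algebra $R[t]/(t^2-\pi^lt)$ is $\mathcal G^{(l)}\times\mathbb G_m$. Hence $H^1(S,\mathcal G^{(l)})=0$, and so $H^1(S,\mathcal E)=0$. ∎

**4.3.2. Remark.** Choose positive integers $l_i$ with $l_i>pl_{i+1}$ and $e>(p-1)l_1$. The closure of $\ker\Theta^n$ in $\prod\mathcal G^{(l_i)}$ has the equations $(T_i^p-T_{i-1})/\pi^{pl_i}$, with $T_0=1$. It is finite flat, with special fibre $(\alpha_p)^n$. Taking products, we see that for large $e$ every diagonalizable group of order $p^n$ has a model which lies in no smooth group of dimension less than $n$.

## 5. Imperfect residue fields

We first give a system of equations in Witt vectors of length two which has no solution. We then show that a smooth embedding of a certain model would solve it. The argument is suggested by the scarcity of rational points on wound unipotent groups [Oe].

Throughout, $p$ is odd. We write $c^{(p)}$ for the coordinatewise $p$-th power of a vector or matrix, and put $\wp(c)=c^{(p)}-c$. On Witt vectors, $\wp=F-1$.

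### 5.1. A system without solutions

Let $\kappa$ be a separable closure of the rational function field $\mathbb F_p(\alpha_1,\dots,\alpha_4,b_1,\dots,b_4)$, and let $\alpha=(\alpha_i)\in\kappa^4$. Put
$$U=\{(z,\beta)\in\mathbb G_a^4\times\mathbb G_a:\wp(z)=\beta\alpha\}.$$
This $\kappa$-group is an étale cover of the $\beta$-line. It is connected because the $\alpha_i$ are $\mathbb F_p$-independent. Let $k=\kappa(U)$, with generic point $(z_0,b_0)$. For $1\le j\le4$, choose $z_j\in\kappa^4$ with $\wp(z_j)=b_j\alpha$.

In this section, $\equiv$ means congruence modulo the plane spanned by $\alpha$ and $\alpha^{(p)}$, after any extension of scalars.

**5.1.1. Proposition.** *There are no $y_0,\dots,y_4,a\in k^4$ such that, in $W_2(k)^4$,*
$$\wp([z_j]+Vy_j)=[b_j\alpha]+V(b_j^pa+r_j)\quad\text{with }r_j\equiv0\qquad(0\le j\le4).\tag{4}$$

Let $\mathbb D'$ be the space of families of vectors $(b_ja'+\lambda_j\alpha)_{1\le j\le4}$, where $a'$ is a vector and the $\lambda_j$ are scalars. Let $\mathbb D\subset\mathbb D'$ be defined by $a'\equiv0$.

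**5.1.2. Lemma.** *Let $\kappa'$ be the residue field of a closed point of $U$, and take all vectors over $\kappa'$.*

1. *If $c^{(p)}\equiv0$, then $c\in\kappa'\alpha$.*
2. *If $x_j\equiv b_ja'+b_j^pa''$ for $1\le j\le4$, and the $x_j$ have coordinates in $\kappa'^p(\alpha)$, then $a'\equiv0$.*
3. *If $c'\in\mathbb D'$ and $c_j^{(p)}-c'_j\equiv b_j^pa''$ for $1\le j\le4$, then $c'\in\mathbb D$ and $c\in\mathbb D'$.*
4. *If $N\in M_4(\kappa)$ and $N^{(p)}\alpha\equiv0$, then $N-\lambda$ has image in $\kappa\alpha$ for some scalar $\lambda$.*

**Proof:** The field $\kappa'$ is generated over $\kappa$ by the value of $\beta$. So the eight absolute differentials $d\alpha_i,db_j$ satisfy at most one linear relation over $\kappa'$.

(1) Write $c^{(p)}=\lambda\alpha+\mu\alpha^{(p)}$. If $\lambda\ne0$, all $d\alpha_i$ lie in the span of $d\lambda$ and $d\mu$, which is impossible.

(2) Otherwise, take a linear form $\xi$ over $\mathbb F_p(\alpha)$ killing $\alpha$ and $\alpha^{(p)}$ but not $a'$. All eight differentials then lie in the span of the $d\alpha_i$, $d(\xi a')$ and $d(\xi a'')$, which is impossible.

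(3) By (2), $c'\in\mathbb D$. Now apply (1) to $c_j/b_j-c_1/b_1$.

(4) The quadratic polynomial $N^{(p)}x\wedge x\wedge\alpha^{(p)}$ has coefficients in $\kappa^p$ and vanishes at $x=\alpha$. Since $p>2$ and the $\alpha_i$ are $p$-independent, it vanishes identically. Hence $Nx\wedge x\wedge\alpha=0$ for all $x$, which gives the claim. ∎

Call a family $Y=(y_j)_{1\le j\le4}$ of vector-valued functions *homogeneous* if $\wp(y_j)\equiv b_j^pa$ for some vector-valued function $a$. Families with values in $\mathbb D$ are homogeneous. The *differences* of a function $Y$ on $U$ are $\Delta_xY=Y(\cdot+x)-Y$, for $x\in U(\kappa)$.

**5.1.3. Lemma.** *Let $Y$ be regular on $U$ and let $m\ge2$. If its $m$-th differences are homogeneous, they take values in $\mathbb D$.*

**Proof:** We may project $Y$ onto a complement of $\mathbb D$, and must then show that its $m$-th differences vanish. High differences of a polynomial vanish, and the last nonzero one is multi-additive in the increments. Since $U(\kappa)$ is dense, it suffices to show that a regular, bi-additive, homogeneous $\Phi$ with values in the complement is zero.

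Additive functions on $U$ are spanned by the coordinates of $z$ and the $\beta^{p^r}$. Indeed, after subtracting a linear form in $z$, such a function vanishes on $\mathbb F_p^4$ and descends to the $\beta$-line. Fixing the second variable, write
$$\Phi_j=N_jz+\sum_{r\ge0}c_{j,r}\beta^{p^r}.$$
Homogeneity gives vectors $a_r$ with
$$c_{j,r-1}^{(p)}-c_{j,r}\equiv b_j^pa_r\quad(r\ge1),\qquad N_j^{(p)}\alpha-c_{j,0}\equiv b_j^pa_0.$$
By descending induction, 5.1.2(3) and (2) put each family $(c_{j,r})_j$ in $\mathbb D$, so it is zero. By 5.1.2(4), $N_j/b_j-N_1/b_1$ is then scalar modulo $\kappa\alpha$.

The same holds in the other variable. So $\Phi$ is bilinear in $(z,z')$. Modulo $\kappa\alpha$, the map $\Phi_j/b_j-\Phi_1/b_1$ has both forms $\lambda(z')z$ and $\lambda'(z)z'$, and so vanishes. Thus each coefficient $c$ of $\Phi$ lies in $\mathbb D'$. The bilinear terms of the homogeneity condition read $c_j^{(p)}-c_j\equiv b_j^pa''$. By 5.1.2(3), $c\in\mathbb D$, so $c=0$. ∎

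**Proof of 5.1.1:** A solution satisfies $\wp(y_j)\equiv b_j^pa+S_j$, where $S_j$ is a polynomial in $z_j$. Thus $S_j$ is constant for $j\ge1$, and $S_0$ is regular.

We first remove the poles. Expand $Y=(y_1,\dots,y_4)$ as $\sum c_mt^{-m}$ at a closed point, after extending scalars to its residue field. For $m>0$, the coefficient of $t^{-m}$ gives
$$c_{m/p,j}^{(p)}-c_{m,j}\equiv b_j^pa_m,$$
where $c_{m/p}=0$ if $p\nmid m$. By descending induction, 5.1.2(3) gives $c_m\in\mathbb D$ for $m>0$. So $Y$ is regular modulo $\mathbb D$.

The system (4) is preserved if we add $b_jw\alpha^{(p)}+\lambda_j\alpha$ to $y_j$ for $0\le j\le4$, and $w^p\alpha^{(p^2)}$ to $a$. So we may assume that $Y$ is regular, with values in a complement of $\mathbb D$. We may also take $a=b_1^{-p}(\wp(y_1)-S_1)$. The same argument with 5.1.2(1) shows that $y_0$ is regular modulo $\alpha$, so we may assume that it is regular.

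By 5.1.3, the second differences of $Y$ vanish. Hence so do the third differences of $\beta^pa$. Put $\tilde z=[z_0]+Vy_0$. Its second differences lie in the image of $V$. Its third differences are vectors $Vw$ with $\wp(w)\equiv0$, by (4) and the formula $[\alpha]Vx=V(\alpha^{(p)}x)$. The proof of 5.1.3 applies to the families $(w,0,0,0)$ and shows that $w$ takes values in $\kappa\alpha$.

Take $x=(e_1,0)\in U(\kappa)$, where $e_1$ is the first basis vector. Since $p$ kills the image of $V$, Newton's difference formula gives
$$0=\tilde z(px)-\tilde z(0)=p\,\Delta_x\tilde z(0)+\Delta_x^p\tilde z(0)\ \in\ V(e_1+\kappa\alpha).$$
This is absurd. ∎

### 5.2. Proof of Theorem B

Write $k^9=k^4\oplus k^5$, and let $\varepsilon_0,\dots,\varepsilon_4$ be the basis of $k^5$. Put $c_j=(z_j,\varepsilon_j)$, so that $c_j^{(p)}=c_j+b_j\alpha$. Let $\mathfrak M\subset k[[u]]^9$ be generated by
$$uc_0,\dots,uc_4,\qquad u^p\alpha,\qquad u^{p^2}\alpha^{(p)},\qquad u^{p^3}k^9.$$
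It is $\phi$-stable, and it is a $\mu$-lattice because $e\ge p^4$. Let $G$ be the corresponding model of $(\mu_p)^9$. Put $N=2p^3$ and $S=R/\pi^N=k[u]/u^N$.

We claim that $\operatorname{Lie}G_S$ is free of rank $9$, and that nine suitable characters of $G$ map it onto the image of $\mathfrak M$ in $S^9$. This can be checked after the faithfully flat base change $R\to R'$ induced by the Frobenius-equivariant map $C\to W(k^{\mathrm{perf}})$. There we have a resolution, with $\Lambda'=p\Lambda$, $\mathfrak N'=p\mathfrak N$ and $\mathfrak N/p\mathfrak N=\mathfrak M$. The Lie algebra of $\mathcal E(\mathfrak N)$ is $R'\otimes\mathfrak N$. That of $\mathcal E(\mathfrak N_1)$ contains $\pi^{p^4}R'\otimes\Lambda$. Since $e\ge p^4+N$, the map $\operatorname{Lie}\Psi$ vanishes modulo $\pi^N$. The claim follows from 3.2.2.

Suppose that $G$ is a closed subgroup of a smooth model $\mathcal E$ of $\mathbb G_m^9$. The claim shows that $G_k$ is connected, so we may assume that $\mathcal E$ has connected fibres. Then $\operatorname{Lie}\mathcal E_S=\operatorname{Lie}G_S$. The nine characters extend to $\mathcal E_K$. They extend to $\mathcal E$, because a unit on $\mathcal E_K$ is a power of $\pi$ times a unit on $\mathcal E$. The resulting map $\operatorname{Lie}\mathcal E_S\to S^9$ has the same image as $\mathfrak M$, so its kernel lies in $u^{p^3}\operatorname{Lie}\mathcal E_S$.

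We use the Cartier module of $p$-typical curves [Zi1]. Its quotient by $V$ is the Lie algebra, and for $\hat{\mathbb G}_m$ it is $W(S)$. Choose curves $\gamma_j,\gamma$ on $\mathcal E_S$ whose images in $W_2(S)^9$ have the form
$$[uc_j]+VY_j,\qquad[u^p\alpha]+VY.$$
Let $y_j$ be the coefficient of $u^p$ in $Y_j$, and $a$ the coefficient of $u^{p^2}$ in $Y$. We can change $Y_j$ and $Y$ by elements of $\mathfrak M$, so we may assume that $y_j,a\in k^4\oplus0$.

Modulo $u^{p^3}$, the curve $F\gamma_j-[u^{p-1}]\gamma_j-[b_j]\gamma$ has zero tangent vector. Hence its image
$$[u^p]\big(\wp[c_j]-[b_j\alpha]\big)+V\big(Y_j^{(p)}-u^{p(p-1)}Y_j-b_j^pY\big)$$
lies in $V\mathfrak M$. Take the coefficient of $u^{p^2}$ in the second Witt component. It lies in $k^4\oplus0$ and in the span of $c_0,\dots,c_4,\alpha,\alpha^{(p)}$, so it is $\equiv0$. This is the system (4), which contradicts 5.1.1. ∎

## 6. Kummer group schemes for $n\le6$

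Here $k$ is arbitrary unless stated otherwise. We reduce Theorem C to an extension problem for characters and solve it row by row in an admissible matrix.

Let $G$ be a model of $\mu_{p^n}$. Let $G_m$ be its quotient of order $p^m$, with tautological character $T_m$, so that $T_{m+1}^p=T_m$. The kernel of $G_m\to G_{m-1}$ is the closure of $\mu_p$ in some $\mathcal G^{(l_m)}$, with $(p-1)l_m\le e$. Multiplication by $p$ induces model maps between these kernels, so $l_1\ge\dots\ge l_n$.

Modulo $\pi^{l_{m+1}}$, the character $T_{m+1}$ descends to a character $\chi_m$ of $G_m$. Suppose that $G_m$ is the Kummer subgroup of $\mathcal E_m$, and that $\chi_m$ extends to a character $D$ of $\mathcal E_m\otimes R/\pi^{l_{m+1}}$. We get a map $G_{m+1}\to\mathcal E_m\{D\}$. It is a closed immersion, since it is so on the kernel and on the quotient. Thus $G_{m+1}$ is Kummer. There is nothing to extend if $l_{m+1}=0$, so we may assume that all $l_i$ are positive.

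### 6.1. Extending a character by one coordinate

Assume that $\mathcal E_m=\mathcal E(A)$, with $F(A)=BA$. Fix $1\le l\le l_m$, and put
$$l'=\lceil l/p\rceil,\qquad S=R/\pi^l=k[u]/u^l.$$
Let $\chi$ be any character of $G_m\otimes S$, and let $G[i]$ be the kernel of $G_m\to G_{i-1}$.

The diagonal of $B$ vanishes over $S$. A vector $x=(x_i,\dots,x_m)$ over $\hat W(S)$ satisfying
$$Fx_a=\sum_{j>a}b_{aj}x_j\qquad(i\le a\le m)\tag{5}$$
defines, by formula (1), a character $D_x=\prod_j\operatorname{AH}([X_j]x_j)$ of $\ker(\mathcal E_m\to\mathcal E_{i-1})\otimes S$. We say that $x$ *represents $\chi$ on $G[i]$* if it satisfies (5) and $D_x=\chi$ on $G[i]$.

For $t\in u^{l'}\mathfrak S$, we have $\varkappa(t)=[t(\pi)]$ in $W(S)$. This element is killed by $F$ and depends only on $t$ modulo $(p,u^l)$.

**6.1.1. Lemma.** *Suppose that $(x_{i+1},\dots,x_m)$ represents $\chi$ on $G[i+1]$, and put $w=\sum_{j>i}b_{ij}x_j$.*

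(1) *If $x_i\in\hat W(S)$ and $Fx_i=w$, then $(x_i+\varkappa(t),x_{i+1},\dots,x_m)$ represents $\chi$ on $G[i]$ for some $t\in u^{l'}\mathfrak S$.*

(2) *If $w=\varkappa(s)$ with $s\in u\mathfrak S$, then $s\equiv\phi(s_0)+pc\bmod u^l$ for some $s_0,c\in u\mathfrak S$. Hence (1) applies to $x_i=\varkappa(s_0)+V\varkappa(c)$.*

**Proof:** (1) Over $S$, the coordinate $X=X_i$ embeds $Q=G[i]/G[i+1]$ in $\mathbb G_a$, and $1,X,\dots,X^{p-1}$ is a basis of $\mathcal O(Q)$. A character of $Q$ is thus a polynomial $\psi$ of degree less than $p$ with $\psi(0)=1$ and $\psi(X+Y)=\psi(X)\psi(Y)$. So $\psi=E_p(yX)$ with $y^p=0$. Apply this to $\chi/D_x$, and add $[y]$ to $x_i$.

(2) Otherwise we can write $s=\phi(s_0)+pc+u^a\eta$, where $1\le a<l$, $\eta$ is a unit with residue $\eta_0\in k$, and $\eta_0u^a$ is not a $p$-th power in $k[u]$.

Over $S'=k^{1/p}[u^{1/p}]/u^l$, take componentwise $p$-th roots of $\varkappa(\eta)$ and multiply by $[u^{a/p}]$. This gives $r$ with $Fr=\varkappa(u^a\eta)$. By the proof of (1), applied over $S'$, we can represent $\chi$ with
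$$x_i=\varkappa(s_0)+V\varkappa(c)+r+[y],\qquad y^p=0.$$
The character $\chi$ and all other factors of $D_x$ are defined over $S$, so the function $\operatorname{AH}([X](r+[y]))$ on $Q$ is too. But its coefficient of $X$ has leading term $\eta_0^{1/p}u^{a/p}$, a contradiction. ∎

### 6.2. Three lemmas

To use 6.1.1(2) repeatedly, we must avoid the terms $V\varkappa(c)$ until the first row. In this subsection, the rows of $B$ under consideration are given by elements of $\mathfrak S$. A vector $t$ over $u\mathfrak S$ is *exact for $\chi$* if $\varkappa(t)$ represents $\chi$ and the equations (5) hold already in $\mathfrak S/u^l$, with $\phi$ in place of $F$.

An element is *pure* if it is zero or a power of $u$ times a unit of $\mathfrak S$. Every element of $k[[u]]$ has a pure lift. Taking a pure lift of a $p$-th root gives the following fact.

$(*)$ *Let $\mathfrak b$ be generated by a pure element. If $s\in\mathfrak b$ lies in $\phi(\mathfrak S)+(p,u^l)$, then $s\in\phi(s_0)+p\mathfrak b+(u^l)$ with $s_0$ pure.*

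**6.2.1. Lemma.** *If $b=b_{m-1,m}$ is pure, there is an exact vector $(t_{m-1},t_m)$ on $G[m-1]$, with $t_m$ zero or pure of valuation less than $l$.*

**Proof:** By 6.1.1(1), some $t_m\in u^{l'}\mathfrak S$ represents $\chi$ on $G[m]$. Only its class modulo $(p,u^l)$ matters, so we can choose it as stated. By 6.1.1(2) and $(*)$, we have $bt_m\equiv\phi(s_0)+pc\,bt_m\bmod u^l$. Replace $t_m$ by $(1-pc)t_m$ and apply 6.1.1(1) to $\varkappa(s_0)$. ∎

The first sentence of this proof also shows that $\chi$ modulo $\pi^{l'}$ is a character $\chi'$ of $G_{m-1}$.

**6.2.2. Lemma.** *Suppose that $\chi'$ has an exact vector $(t_2,\dots,t_{m-1})$, for the modulus $l'$. Then $\chi$ is represented on $G[2]$ by a vector with entries in $\varkappa(u\mathfrak S)$.*

**Proof:** Put $t_m=0$. We construct entries $t'_i\equiv t_i\bmod u^{l'}$ by descending induction. With $s=\sum_{j>i}b_{ij}t'_j$, we have $s-\phi(t_i)\in u^{l'}\mathfrak S$. By 6.1.1(2) and $(*)$,
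$$s\equiv\phi(t_i+s_0)\bmod(pu^{l'},u^l)$$
with $s_0\in u\mathfrak S$ pure. The map $\varkappa$ kills this ideal in $W(S)$. So 6.1.1(1) gives an entry $t'_i\in t_i+s_0+u^{l'}\mathfrak S$.

Comparing the two representatives of $\chi'$, we find that $\operatorname{AH}([X_i]\varkappa(s_0))=1$ on $G[i]$ modulo $\pi^{l'}$. Since $s_0$ is pure, its leading term shows that $u^{l'}$ divides $s_0$. ∎

When $k$ is perfect, call a series *Teichmüller* if all its coefficients are Teichmüller representatives. The difference of two such series is pure.

**6.2.3. Lemma.** *Let $k$ be perfect and $m=4$. Suppose that $b_{23}$ and $a_{34}$ are pure, that $f=b_{23}a_{34}$ and $a_{24}$ are Teichmüller, and that*
$$b_{34}\equiv u^{-l_4}\phi(a_{34}),\qquad b_{24}\equiv u^{-l_4}(\phi(a_{24})-f)\pmod{u^{l_4}}.$$
*Then every $\chi$ has an exact vector on $G[2]$.*

**Proof:** We may treat the two congruences as equalities, so that $b_{34}$ and $b_{24}$ are pure. Take $(t_3,t_4)$ from 6.2.1. By 6.1.1(2), $s=b_{23}t_3+b_{24}t_4$ lies in $\phi(\mathfrak S)+(p,u^l)$.

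It suffices to change $t_3,t_4$ by elements of $pu\mathfrak S$ so that
$$t_4\in u^{l'}\mathfrak S,\qquad\phi(t_3)\equiv b_{34}t_4\bmod u^l,\qquad s\in\phi(\mathfrak S)+(u^l).\tag{6}$$
Indeed, $\varkappa(t_4)$ is then unchanged, and 6.1.1(1) restores the character on $G[3]$ by adding some $t\in u^{l'}\mathfrak S$ to $t_3$. By 6.1.1(2) and $(*)$, we can change $t$ modulo $pu^{l'}$ so that $b_{23}t\in\phi(\mathfrak S)+(u^l)$. A last application of 6.1.1(1) gives $t_2$.

Let $\mathfrak c=\{t\in u^{l'}\mathfrak S:b_{34}t\in(u^l)\}$, an ideal generated by a power of $u$. If $\phi(t_3)\in(p,u^l)$, choose $t_3\in u^{l'}\mathfrak S$ and $t_4\in\mathfrak c$. Then $(*)$, applied to $b_{23}u^{l'}\mathfrak S+b_{24}\mathfrak c$, gives (6).

Otherwise $b_{34}\ne0$. For any pure choice of $t_3$, we can choose $t_4=\phi(t_3)/b_{34}+r$ with $r\in\mathfrak c$, and the first two conditions of (6) hold. Write $(u^a)=b_{24}\mathfrak c+(u^l)$. By $(*)$, we can adjust $r$ to get the third condition provided that
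$$q=b_{23}t_3+(\phi(a_{24})-f)\,\phi(t_3/a_{34})$$
has no term $u^j$ with $j<a$ and $p\nmid j$. This is true modulo $p$. If $f=0$, it is true for every $t_3$.

Suppose $f\ne0$. Let $f'$ be the part of $f$ with exponents prime to $p$, and put $\tau=b_{23}t_3$ and $g=f'/\phi(f)$. Modulo $\phi(\mathfrak S[1/u])$, we have
$$q\equiv\lambda(\tau):=\tau-g\phi(\tau).$$
Either $g=0$, or $g$ is pure with Teichmüller leading coefficient and valuation prime to $p$. Let $v$ and $w$ be the valuations of $\tau$ and $g\phi(\tau)$.

If $\min(v,w)\ge a$, any pure choice works. Otherwise $w<v$ is impossible, since $p\nmid w$. Two cases remain.

- If $w>v$, then $\lambda$ is a bijection of $u^v\mathfrak S$.
- If $w=v$, the leading terms of $\lambda(\tau)$ cancel modulo $p$. They cancel exactly for the Teichmüller lift $\tau_0$ of the leading term of $\tau$. Then $\lambda$ is a bijection $\tau_0+u^{v+1}\mathfrak S\to u^{v+1}\mathfrak S$.

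Both bijections are also bijections modulo $p$. So we may replace $\tau$ by the preimage of the Teichmüller series congruent to $\lambda(\tau)$ modulo $p$. This choice is pure and has the required property. ∎

### 6.3. Proof of Theorem C

We build $A$ column by column, starting from $([\pi^{l_1}])$. Suppose that $x$ represents $\chi_m$ on $G_m$, and put $l=l_{m+1}$. Our vectors $x$ have entries in $\varkappa(u\mathfrak S)+V\varkappa(u\mathfrak S)$, so they come with lifts to $W(R)$. If $Fx-Bx$ is divisible by $[\pi^l]$, we may append the column $(x,[\pi^l])$ to $A$. The new matrix is admissible and defines $\mathcal E_m\{D_x\}$. The new entries of $B$ above the diagonal are $(Fx-Bx)/[\pi^l]$.

If the last entry of $x$ is $\varkappa(t)$, with $t$ zero or pure of valuation less than $l$, then
$$b_{m,m+1}=u^{-l}\big(\phi(t)-u^{(p-1)l_m}t\big)$$
is pure.

*Columns 2 and 3.* Lemmas 6.1.1(1) and 6.2.1 give these columns over $\mathfrak S$, with $b_{12}$ and $b_{23}$ pure.

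*Column 4.* Lemma 6.2.1 gives an exact vector $(a_{24},a_{34})$, and 6.1.1(2) gives a first entry $\varkappa(t_1)+V\varkappa(c)$. The column can be appended. We get $b_{24},b_{34}\in\mathfrak S$ and
$$b_{14}\in\varkappa(\mathfrak S)+[\pi^{(p-1)l_1-l_4}]\,VW(R).\tag{7}$$

*The case $n=5$.* By 6.2.1 and 6.2.2, $\chi_4$ is represented on $G[2]$ by a vector $(x_2,x_3,x_4)$ with entries in $\varkappa(u\mathfrak S)$. Since $Fx_4=0$, the image of $V$ annihilates $x_4$. So $\sum_{j>1}b_{1j}x_j\in\varkappa(u\mathfrak S)$, and $\chi_4$ extends to $\mathcal E_4$ by 6.1.1(2). Thus $G_5$ is Kummer.

*The case $n=6$, with $k$ perfect and $p$ odd.* We choose column 4 with more care. Only the class of $a_{34}\in u^{\lceil l_4/p\rceil}\mathfrak S$ modulo $p$ matters, so we take it pure with $f=b_{23}a_{34}$ Teichmüller. By 6.1.1(2), $f\equiv\phi(s_0)\bmod u^{l_4}$ with $s_0$ Teichmüller. The correction in 6.1.1(1) also matters only modulo $p$, so we can take $a_{24}$ Teichmüller. Since $(p-1)l_i\ge2l_4$ for $i\le4$, the hypotheses of 6.2.3 hold. For the same reason, the second term in (7) is divisible by $[\pi^{l_4}]$.

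Apply 6.2.3 and then 6.1.1(2) to $\chi_4$. We obtain a fifth column which can be appended, with $b_{25},b_{35},b_{45}\in\mathfrak S$ and $b_{15}\in\varkappa(\mathfrak S)+VW(R)$.

Now apply 6.2.3 to $\chi_5$ modulo $\pi^{\lceil l_6/p\rceil}$. By 6.2.2, $\chi_5$ is represented on $G[2]$ by a vector $(x_2,\dots,x_5)$ with entries in $\varkappa(u\mathfrak S)$. The second term in (7) vanishes modulo $\pi^{l_6}$, and the image of $V$ annihilates $x_5$. So 6.1.1(2) extends $\chi_5$ to $\mathcal E_5$, and $G_6$ is Kummer. ∎

### 6.4. Conclusion

Theorem A gives an integral Kummer sequence of optimal dimension for every model of a diagonalizable $p$-group when the residue field is perfect. Theorem B shows, for odd $p$, that this fails for general residue fields.

For the conjecture of [MRT1] with its prescribed filtration, we prove nothing beyond Theorem C, and we do not claim that the bounds $5$ and $6$ are optimal. Continuing the argument of §6 would require an analogue of Lemma 6.2.3 for four rows.
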